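\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\numberwithin{equation}{section}
\begin{document}
\title{On the Transversal Fluctuations of Optimal Alignments of Random Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far from the diagonal the optimal alignments of two independent iid words of length $n$ can be. We prove that, with overwhelming probability, all of them stay within distance $n/(\log n)^c$. This holds for longest common subsequences, for the edit distance, and for every rational scoring function which favors identical letters, whatever the finite alphabet and the letter distribution. The bound comes from an explicit modulus of strict concavity for the limiting score as a function of the ratio of the two lengths.
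\end{abstract}

\section{Introduction}

An \emph{alignment} of two words pairs some letters of the first with letters of the second, respecting their order, and puts every other letter in front of a gap. For instance,
$$
\begin{array}{c|c|c|c|c|c|c}
0&0&1&1&1& & \\\hline
 & &1&1&1&0&0
\end{array}
$$
aligns $00111$ with $11100$ through the pairs of positions $(3,1),(4,2),(5,3)$. Given a scoring function $s$ and a gap penalty $q$, each pair of letters $a,b$ earns $s(a,b)$ and each gap costs $q$. The above alignment thus scores $3s(1,1)-4q$. An alignment of maximal score is \emph{optimal}. For $s(a,b)=\delta_{ab}$ and $q=0$, the optimal score is the length of the longest common subsequences (LCS). For $s(a,b)=\delta_{ab}-1$ and $q=1$, it is minus the edit distance.

Let now $X_1\cdots X_n$ and $Y_1\cdots Y_n$ be independent iid words with the same law. Their \emph{transversal fluctuation} ${\rm TF}_n$ is the largest value of $|i-j|$ over all pairs $(i,j)$ of all optimal alignments. It measures how far the alignment of unrelated sequences can drift, and how wide a band the dynamic programming algorithm has to explore. The main result of this paper is that, typically,
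\begin{equation}\label{intro}
{\rm TF}_n\le n/(\log n)^c .
\end{equation}

Chv\'atal and Sankoff \cite{CS} proved the law of large numbers for the LCS, and Alexander \cite{A1,A2} gave it a rate. Linear variance was obtained by Lember and Matzinger \cite{LM} for strongly biased letters, and by Houdr\'e and Matzinger \cite{HM1} for equiprobable letters with a strongly asymmetric score. As explained in \cite{HM1}, optimal alignments are the heaviest paths of a last passage percolation (LPP) model with dependent weights. For planar models of this kind, transversal fluctuations of order $n^{2/3}$ are predicted.

For alignments, the published bounds are linear in $n$. Houdr\'e and Matzinger \cite{HM2} confine the optimal paths to a cone around the diagonal, with slopes $0.72$ and $1.39$ in the uniform binary case. They obtain ${\rm TF}_n=o(n)$ assuming that the limiting score is strictly concave in the ratio of the lengths, and leave this assumption open. It also appears as a hypothesis in \cite{AHM}. Houdr\'e and Xu \cite{HX} derive concentration of geodesics from a stronger assumption on the curvature. Simulations of extremal optimal alignments can be found in \cite{LMV}.

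Strict concavity is not automatic. When one word is periodic, the limiting score is piecewise linear \cite{BC}. With iid weights, an atom can create a flat edge \cite{DL}. Very recently, strict convexity of the limit shape was proved for first passage percolation with exponential weights \cite{OA}, and differentiability for the corner growth model \cite{JRS}. These results concern independent weights, and we do not use them. For random words the weights are discrete, and changing one letter changes an entire row of them.

We prove that the limiting score lies below each of its supporting lines by at least $\exp(-\delta^{-C})$ at distance $\delta$ from the point of contact. This gives strict concavity on the whole nontrivial range, as well as \eqref{intro}. We do not obtain a power law, so it remains open whether ${\rm TF}_n\le n^{1-c}$.

Several ingredients have antecedents. Deducing the straightness of geodesics from the limit shape goes back to Newman \cite{N}. Our ``regret'' is the slack in a Busemann-type function, and it is handled by the usual path crossing argument. Multiscale analyses with random rows and columns were developed by G\'acs \cite{G} and by Basu and Sly \cite{BS}. Our last step is a biased random change of one word, in the spirit of \cite{LM,HM1}.

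\section{The Main Result}

Throughout, $(X_i)_{i\in\Z}$ and $(Y_j)_{j\in\Z}$ are independent iid sequences with the same law on an alphabet of $k\ge2$ letters, each of positive probability. We assume that $s$ and $q$ are rational, and that
\begin{equation}\label{hyp}
s(a,a)+2q>0,\qquad s(a,b)<\min\{s(a,a),s(b,b)\}\quad\text{for }a\ne b .
\end{equation}
This covers the LCS, the edit distance, and the scoring functions of \cite{HM1} with rational $s(1,1)$.

\begin{theorem}\label{main}
There exists $c>0$ such that, for all large $n$,
$$\PP\left({\rm TF}_n\le \frac{n}{(\log n)^c}\right)\ge 1-e^{-n^{1/3}} .$$
\end{theorem}

Replacing $(s,q)$ by $(\max\{s+2q,0\},0)$ adds to the optimal score a multiple of the total length, and optimal alignments remain optimal. After clearing denominators, we may therefore assume that $q=0$ and that $s$ takes nonnegative integer values. Let $\mu=\E s(X_1,X_1)$.

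Points of $\Z^2$ are called \emph{sites}. For sites $z=(i,j)\le z'=(i',j')$, let $L(z,z')$ be the optimal score of $X_{i+1}\cdots X_{i'}$ and $Y_{j+1}\cdots Y_{j'}$. By superadditivity,
$$\gamma(v)=\lim_{n\to\infty}\frac1n\,\E L(0,\lfloor nv\rfloor),\qquad v=(v_1,v_2)\in[0,\infty)^2,$$
exists. It is concave, homogeneous and Lipschitz, and $\E L(0,v)\le\gamma(v)$ at sites. Call $t(v)=v_1+v_2$ the \emph{time} of $v$, let $x(v)=v_1-v_2$, and call $x(v)/t(v)$ the \emph{slope} of $v$.

Fix $b_0\in(1/k,k)$ and a linear form $\lambda(v)=\lambda_1v_1+\lambda_2v_2$ with $\lambda\ge\gamma$ and $\lambda(1,b_0)=\gamma(1,b_0)$. The \emph{deficit} of $v$ is $d(v)=\lambda(v)-\gamma(v)\ge0$. Let $I(\Delta)$ be the interval formed by the slopes of the vectors $v$ with $d(v)\le\Delta\, t(v)$, and let $|I(\Delta)|$ be its length.

\begin{theorem}\label{modulus}
There exists $c>0$ such that $|I(\Delta)|\le(\log(1/\Delta))^{-c}$ for all small $\Delta$. Equivalently, there exists $C$ such that, for all $b\ne b_0$ close to $b_0$,
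$$\gamma(1,b)\le\lambda(1,b)-\exp\left(-|b-b_0|^{-C}\right).$$
In particular, $b\mapsto\gamma(1,b)$ is strictly concave on $[1/k,k]$.
\end{theorem}

The interval cannot be enlarged, since $\gamma(1,b)=\mu\min\{1,b\}$ outside of it (Lemma~\ref{shape}). Both theorems follow from the next one, in which $\epsilon_0=10^{-5}$.

\begin{theorem}\label{step}
There exists $\sigma>0$ such that, for all small $\Delta$,
$$|I(\Delta)|\le\max\left\{2\Delta^{\epsilon_0},\ \frac{|I(\Delta^{\epsilon_0})|}{1+\sigma/4}\right\}.$$
\end{theorem}

Here is the idea of the proof. If Theorem~\ref{step} fails, then $\gamma$ is almost linear on a cone and drops quickly outside of it. At each scale, we look for two crossing paths, one along each side of the cone, which are almost optimal as seen from a distant starting point. Where they exist, optimality at one scale is inherited by the next smaller scale. Where they do not, there is an obstacle. An almost optimal path along a side of the cone can only get around an obstacle by moving inwards, and it cannot make up for the lost ground. These losses add up over the scales. Since optimal paths along the sides do exist, the obstacles must be rare at all scales together. At the smallest scales, a pair of paths that is almost optimal is exactly optimal. There are then so many optimal alignments that replacing a piece of $Y$ by a random word increases the score too often.

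Section 3 deduces Theorems~\ref{main} and \ref{modulus} from Theorem~\ref{step}, which is proved in Sections 4 and 5.

\section{Proof of the Main Theorem}

We use the following LPP representation. The \emph{vertices} are the sites and the centers of the unit squares. From each site, edges of weight $0$ go one step to the right and one step up. In addition, $(i-1,j-1)$ is joined to $(i,j)$ through the center of the square, by two edges of weight $s(X_i,Y_j)/2$ each. Every edge increases $t$ by one. Then $L(z,z')$ is the largest weight $\wt(\pi)$ of a path $\pi$ from $z$ to $z'$, and we use this definition for all vertices. A maximizing path is a \emph{geodesic}. The graph is planar, so two paths cannot change their order without sharing a vertex.

The letters $C,c$ denote positive constants which depend only on the law of the letters, on $s$ and on $\lambda$. Further dependencies are shown as subscripts, as in $C_M$.

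\begin{lemma}\label{shape}
We have $\gamma(v)\le\mu\min\{v_1,v_2\}$, with strict inequality exactly when $1/k<v_2/v_1<k$. Moreover $\lambda_1,\lambda_2>0$, and there exists $c_0>0$ such that
\begin{equation}\label{gap}
2\gamma(v)\le\mu\min\{v_1,v_2\}+\lambda(v)-c_0t(v)\qquad\text{for all }v .
\end{equation}
\end{lemma}

\begin{proof}
Any score is at most $\sum_i s(X_i,X_i)$ minus the number of letters of $X$ not aligned with an identical letter. The same holds for $Y$, which gives the upper bound. The greedy embedding of $X$ into $Y$ reads iid numbers of letters of $Y$, with mean $k$. Hence $\gamma(1,b)=\mu$ for $b\ge k$.

If $\gamma(1,b)=\mu$ for some $1\le b<k$, then for each $\epsilon>0$, with high probability, all but $\epsilon n$ letters of $X_1\cdots X_n$ form a subsequence of $Y_1\cdots Y_{\lfloor bn\rfloor}$. For a fixed set of retained positions this has exponentially small probability, at a rate which is uniform for small $\epsilon$. A union bound over these sets gives a contradiction. The case $b\le1$ is symmetric.

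Since $\lambda(1,k)\ge\mu>\lambda(1,b_0)$, we have $\lambda_2>0$, and likewise $\lambda_1>0$. By compactness and symmetry, \eqref{gap} follows once we show that $\lambda(1,k)\neq\mu$.

Embed $X$ greedily, by words of $m+1$ letters, with one exception. Fix letters $a\ne a'$. If the current word is $a$ followed by $m$ letters $a'$, and the next $m$ letters of $Y$ all equal $a'$, then skip $a$ and match these $m$ letters. The rounds are iid. The exception has some probability $p>0$, loses $s(a,a)$, and saves at least $m$ letters of $Y$. Thus
$$\gamma\big(m+1,\,k(m+1)-pm\big)\ge\mu(m+1)-p\,s(a,a).$$
If $\lambda(1,k)=\mu$, this gives $\lambda_2m\le s(a,a)$ for every $m$, which is absurd.
\end{proof}

Since $d>0$ on the axes, $I(\Delta)$ stays in a fixed compact subinterval of $(-1,1)$ for small $\Delta$.

The $N$-neighborhood of a point is called \emph{regular} if
$$|L(z,z')-\gamma(z'-z)|\le N^{3/4}$$
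for all vertices $z,z'$ within Euclidean distance $N$ of the point such that $z'$ can be reached from $z$. The next lemma is a weak form of the bounds of \cite{A1,A2}.

\begin{lemma}\label{regular}
For large $N$, a given $N$-neighborhood is regular with probability at least $1-e^{-N^{1/3}}$.
\end{lemma}

\begin{proof}
Passing from centers to sites changes $L$ by a bounded amount. By the bounded differences inequality \cite{McD} and a union bound, it suffices to show that $\gamma(v)-\E L(0,v)\le CN^{2/3}\sqrt{\log N}$ for sites with $t(v)\le4N$.

Let $\ell=\lceil N^{2/3}\rceil$. Let $f$ be the least concave homogeneous function with $f(v')\ge\E L(0,v')$ at the sites $v'\ge0$ of time $\ell$. Cut a path from $0$ to $nv$ at sites whose times are multiples of $\ell$, at a bounded loss per cut. There are at most $(\ell+1)^{nt(v)/\ell}$ sequences of cuts. For each of them, the sum of the optimal scores of the pieces has mean at most $f(nv)$ and has bounded differences. Letting $n\to\infty$,
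$$\gamma(v)\le f(v)+Ct(v)\sqrt{(\log\ell)/\ell}.$$
On the other hand, $v=\alpha'v'+\alpha''v''$ and $f(v)=\alpha'\E L(0,v')+\alpha''\E L(0,v'')$ for two sites of time $\ell$ and some $\alpha',\alpha''\ge0$. Concatenating $\lfloor\alpha'\rfloor$ and $\lfloor\alpha''\rfloor$ pieces of these shapes gives $\E L(0,v)\ge f(v)-C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modulus}]
Take $\Delta_0$ small and let $\Delta_{n+1}=\Delta_n^{1/\epsilon_0}$. By Theorem~\ref{step},
$$|I(\Delta_{n+1})|\le\max\{2\Delta_n,\ |I(\Delta_n)|/(1+\sigma/4)\}.$$
So $|I(\Delta_n)|$ decreases geometrically, while $\log(1/\Delta_n)=\epsilon_0^{-n}\log(1/\Delta_0)$. Monotonicity in $\Delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $b_0=1$ and the constant $c$ of Theorem~\ref{modulus}, and assume that the $2n$-neighborhood of $0$ is regular. Since $d(n,n)=0$, every site $z$ on a geodesic from $0$ to $(n,n)$ satisfies $d(z)\le Cn^{3/4}$.

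Let $\delta=(\log n)^{-c/2}$ and $\Delta=\exp(-(\log n)^{3/4})$. If $|x(z)|>\delta n$, then $t(z)>\delta n$ and the slope of $z$ exceeds $\delta/2$ in absolute value. But $0\in I(\Delta)$ and $|I(\Delta)|<\delta/2$. Hence $d(z)>\Delta\delta n$, a contradiction for large $n$.
\end{proof}

\section{Combinatorics}

From now on we assume that the inequality of Theorem~\ref{step} fails for some very small $\Delta$. We use parameters $M,m,A,\eta,\sigma$, which are chosen in Subsection~\ref{overview} and do not depend on $\Delta$. The integer $M$ is large, $\sigma\le1/M$, and $o(1)$ refers to $\Delta\to0$.

Write $I(\Delta)=[x_0-r,x_0+r]$, so that $r>\Delta^{\epsilon_0}$, and introduce the coordinate
$$y(v)=\big(x(v)-x_0t(v)\big)/r .$$
\emph{Distances} are now measured in the norm $\max\{|t|,|y|\}$. Let $W=1/\Delta$, let $w_0$ be the smallest even integer above $W^{1/400}$, and let
$$w_j=M^jw_0,\qquad 0\le j\le J,$$
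where $J$ is the last index with $w_J\le W$. Sites with a given time are $2/r$ apart. This is less than $w_0^{1/100}$, so rounding points to sites will always be negligible.

Our assumption has two consequences:
\begin{align}
d(v)&\le\Delta\,t(v)&&\text{if }|y(v)|\le t(v),\label{flat}\\
d(v)&\ge w^{9/10}&&\text{if }w\ge w_0,\quad t(v)\le w,\quad |y(v)|>t(v)+\sigma w .\label{wall}
\end{align}
The first is the definition of $r$. For the second, note that $I(\Delta^{\epsilon_0})$ extends beyond $I(\Delta)$ by less than $\sigma r/2$. Hence $d(v)\ge\Delta^{\epsilon_0}t(v)$. Moreover $t(v)\ge r|y(v)|/2\ge r\sigma w/2$.

\subsection{Regrets and connectors}

If a path $\pi$ from $z$ to $z'$ can be reached from a site $o$, its \emph{regret} with respect to $o$ is
$$R^o(\pi)=L(o,z')-L(o,z)-\wt(\pi).$$
It belongs to $\frac12\Z$, is nonnegative, and is additive along paths.

A \emph{$j$-source} is a site $o$ with $t(o)\in w_j\Z$. Its \emph{zone} is
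$$Z_j(o)=\{z:\ w_j\le t(z-o)\le3w_j,\ |y(z-o)|\le w_j/4\}.$$
Any set of diameter at most $w_j/10$ lies in at least $crw_j$ such zones, and meets at most $Crw_j$ of them. The \emph{regret of level $j$} is the average
$$R_j(\pi)=\frac1{rw_j}\sum_{e\in\pi}\ \sum_{o:\ e\subset Z_j(o)}R^o(e),$$
where $e$ runs over the edges of $\pi$ and $o$ over the $j$-sources.

Let $o$ be a $(j-1)$-source, $w=w_{j-1}$ and $a\in\{+1,-1\}$. An \emph{$a$-connector} of $o$ is a path from time $t(o)$ to time $t(o)+3w$ whose vertices $z$ satisfy
\begin{equation}\label{tube}
\big|y(z-o)-a\big(t(z-o)-w/2\big)\big|\le w/50 .
\end{equation}
Let $\pi^a(o)$ be an $a$-connector minimizing $R_j$, chosen by a translation-covariant rule. Set
$$\zeta_j^a(o)=R_j(\pi^a(o)),\qquad\zeta_j=\zeta_j^++\zeta_j^- .$$
The two connectors exchange their order, so they share a vertex $z(o)$. By \eqref{tube}, this vertex satisfies $|t(z(o)-o)-w/2|\le w/50$ and $|y(z(o)-o)|\le w/50$. Both $o$ and $Z_{j-1}(o)$ lie strictly between the two connectors.

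The first lemma says that two good connectors make the passage times from $o$ and from a distant site agree up to a constant.

\begin{lemma}\label{cross}
Let $o$ be a $(j-1)$-source and $z=z(o)$. Let $o^*$ be a site from which both connectors can be reached. Put $F=L(o^*,\cdot)$ and $\delta=R^{o^*}(\pi^+(o))+R^{o^*}(\pi^-(o))$. Then, for all $z'\in Z_{j-1}(o)$,
\begin{gather}
F(z')\le F(z)+L(z,z')+\delta,\label{c1}\\
\big|\big(L(o,z')-F(z')\big)-\big(L(o,z)-F(z)\big)\big|\le\delta .\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
A geodesic from $o^*$ to $z'$ ends between the connectors, and these coincide at time $t(z)$. It therefore meets one of them at a vertex $z''$ with $t(z'')\ge t(z)$. Following that connector from $z$ to $z''$,
$$F(z')=F(z'')+L(z'',z')\le F(z)+L(z,z'')+\delta+L(z'',z').$$
This gives \eqref{c1}. Since $L(o,z')\ge L(o,z)+L(z,z')$, it also gives the lower bound in \eqref{c2}.

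Similarly, a geodesic from $o$ to $z'$ meets a connector at a vertex $z''$ with $t(z'')\le t(z)$. Then
$$L(o,z')\le L(o,z'')+F(z')-F(z''),\qquad L(o,z)\ge L(o,z'')+F(z)-F(z'')-\delta .$$
Subtracting gives the upper bound in \eqref{c2}.
\end{proof}

\begin{lemma}\label{convert}
There exists a constant $C_1\ge1$, independent of $M$, with the following property. Let $\pi$ be a path on which $y$ varies by at most $4w_{j-1}$ during any time interval of length $3w_{j-1}$. Then
$$R_{j-1}(\pi)\le C_1R_j(\pi)+\frac{C_1}{rw_{j-1}}\sum_o\zeta_j(o),$$
where the sum is over the $(j-1)$-sources whose zone meets $\pi$.
\end{lemma}

\begin{proof}
For such a source $o$, let $\pi_o$ be the part of $\pi$ between its first and last vertices in $Z_{j-1}(o)$. The path $\pi_o$ and the connectors of $o$ lie within distance $5w_{j-1}$ of $o$. So they lie in the zones of at least $crw_j$ $j$-sources $o^*$. For each of these, \eqref{c2} gives
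$$R^o(\pi_o)\le R^{o^*}(\pi_o)+2R^{o^*}(\pi^+(o))+2R^{o^*}(\pi^-(o)).$$
Averaging over $o^*$ yields $R^o(\pi_o)\le C(R_j(\pi_o)+\zeta_j(o))$. Now sum over $o$. Each edge belongs to $\pi_o$ for at most $Crw_{j-1}$ sources.
\end{proof}

Consider the two sites nearest to $(t,y)=(w_0,0)$ and to $(t,y)=(0,w_0)$ among those with these times, and multiply them by $M^j$. The half-open cells of the lattice they generate are the \emph{$j$-boxes}. These are nested, and are essentially squares of side $w_j$ in the coordinates $(t,y)$. For $1\le j\le J$ and a $j$-box $Q$, let
$$\Xi_j(Q)=\frac1{rw_{j-1}}\sum_{o\in Q}\zeta_j(o),$$
where the sum is over $(j-1)$-sources. The law of $\Xi_j(Q)$ does not depend on $Q$. It is a function of the letters whose indices are within $Cw_j$ of the coordinates of $Q$.

\subsection{When the regrets vanish}

Let $J_*$ be the last index with $w_{J_*}\le W^{1/200}$. Let $z^*$ be a site nearest to the point $(t,y)=(2w_{J_*}+7w_{J_*-1},0)$. Consider a $0$-source $o$ within distance $w_{J_*-1}/20$ of the point $(2w_{J_*},0)$. We call $o$ \emph{good} if $\Xi_j(Q)=0$ for all $1\le j\le J_*$ and all $j$-boxes $Q$ within distance $30w_j$ of $o$.

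\begin{lemma}\label{steer}
If $o$ is good, then the part of $\pi^-(o)$ before $z(o)$ lies on a geodesic from $0$ to $z^*$.
\end{lemma}

\begin{proof}
Let $F=L(0,\cdot)$. Let $j<J_*$, and let $o'$ be a $j$-source within distance $\min\{20w_{j+1},w_{J_*}/20\}$ of $o$. We claim that the connectors of $o'$ have zero regret with respect to $0$, and that $F-L(o',\cdot)$ is constant on $Z_j(o')$.

We use downward induction on $j$. The connectors lie in the zone of a $(j+1)$-source $o''$ within distance $4w_{j+1}$ of $o'$, and we take $o''=0$ when $j+1=J_*$. Their regret with respect to $o''$ vanishes because $o$ is good. By induction, $F-L(o'',\cdot)$ is constant on that zone, so their regret with respect to $0$ vanishes too. Now \eqref{c2} proves the claim.

Write $z\prec z'$ if $F(z')=F(z)+L(z,z')$. This relation is transitive. By \eqref{c1}, for $o'$ as in the claim, $z(o')\prec z'$ for all $z'\in Z_j(o')$.

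A \emph{$j$-step} from a vertex $z'$ is defined as follows. Among the $j$-sources $o'$ with $z'\in Z_j(o')$ and $t(z'-o')<2w_j$, choose one with $y(o')$ closest to $y(o)$, and move to $z(o')$. The time decreases by an amount between $0.48w_j$ and $1.52w_j$, and
$$|y(z(o')-o)|\le\max\{|y(z'-o)|-w_j/5,\ w_j/40\}.$$
Call $z'$ \emph{$j$-close} if $5w_j\le t(z'-o)\le10w_j$ and $|y(z'-o)|\le w_j/10$. Start from a $(j+1)$-close vertex, where $j\le J_*-2$. After $\lceil M/2\rceil$ $j$-steps, we have $|y-y(o)|\le w_j/40$ and have used less than $w_{j+1}$ units of time. Further $j$-steps then lead to a $j$-close vertex. All the sources used are covered by the claim.

The site $z^*$ is $(J_*-1)$-close. Descending through the levels and taking a few more $0$-steps, we reach a vertex $z'\in Z_0(o)$ with $z'\prec z^*$. Hence $z(o)\prec z^*$. Since $\pi^-(o)$ has zero regret with respect to $0$, the lemma follows.
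\end{proof}

\section{Probability bounds}

\subsection{The a priori bounds}

A \emph{$j$-block} is a time interval $[nw_j,(n+1)w_j]$ with $n\in\Z$. A path is \emph{$j$-admissible} if
$$|y(z'-z)|\le t(z'-z)+\sigma w_j$$
whenever $z$ precedes $z'$ on the path and both lie in the same $j$-block.

Let $\pi$ go from $z$ to $z'$, with both ends in $Z_j(o)$. In a regular neighborhood of radius $Cw_j$, it follows from \eqref{flat} that
\begin{equation}\label{apriori}
R^o(\pi)=d(z'-z)+\big(L(z,z')-\wt(\pi)\big)+O(w_j^{3/4}).
\end{equation}

\begin{lemma}\label{first}
{\rm(i)} For $1\le j\le J$, $\E\,\Xi_j(Q)\le C_Mw_j^{3/4}$.

{\rm(ii)} Fix an integer $N$ and $a=\pm1$. Let $z$ be a site with $t(z)=Nw_J$ and $0\le t(z)-ay(z)\le2/r$. With probability $1-o(1)$, the geodesics from $0$ to $z$ are $J$-admissible and satisfy $R_J\le C_Nw_J^{3/4}$.
\end{lemma}

\begin{proof}
Consider a geodesic of duration $O(w_j)$ whose displacement satisfies $|y|\le t$, inside a regular neighborhood. Cut it into three pieces. By \eqref{flat} and regularity, the sum of their deficits is $O(w_j^{3/4})$. So every subpath has deficit $O(w_j^{3/4})$, and none can satisfy the conditions of \eqref{wall}. By \eqref{apriori}, the geodesic has $R_j=O(w_j^{3/4})$. This proves (ii).

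For (i), join the two ends of the axis of the tube \eqref{tube} by such a geodesic. Apply \eqref{wall}, with $w=3w_{j-1}$, to its initial and final parts. It stays within $3\sigma w_{j-1}+O(1/r)$ of the axis, so it is a connector. Thus $\Xi_j(Q)\le C_Mw_j^{3/4}$ on an event of regularity. In any case $\Xi_j(Q)\le C_Mw_j$, and Lemma~\ref{regular} concludes.
\end{proof}

For a number $\theta\ge W^{-1/50}$, define
$$T_j=\theta w_j^{4/5},\qquad\xi_j(Q)=\min\{1,\Xi_j(Q)/T_j\},\qquad\rho_j=\E\,\xi_j(Q).$$
The number $\rho_j$ measures the density of the obstacles of level $j$. By Lemma~\ref{first},
\begin{equation}\label{rho}
\rho_j\le C_Mw_j^{-1/20}/\theta .
\end{equation}

\subsection{Thin tubes}

Let $\epsilon=M^{-m-1}/100$, $j>m$ and $a=\pm1$. The \emph{thin tube} of a $j$-source $z$ is the set of vertices $z'$ with
$$0\le t(z'-z)\le w_j,\qquad|y(z'-z)-at(z'-z)|\le\epsilon w_j .$$
Let $G^a_j(z)$ be the minimum of $R_j$ over the paths of duration $w_j$ in this tube. Let
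$$g_j^a=\E\min\{1,G_j^a(z)/T_j\},$$
which does not depend on $z$. We set $g_j^a=0$ for $j\le m$. The next lemma says that thin tubes are blocked much more often than boxes contain obstacles.

\begin{lemma}\label{thin}
Let $M$ be large. For every $K_0$ there exist $m$ and $\eta_0>0$ with the following property. If $\sum_{j=1}^J\rho_j=\eta\le\eta_0$ and $\Delta$ is small enough in terms of $\eta$, then
$$\sum_{j=1}^J(g_j^++g_j^-)\ge K_0\eta .$$
\end{lemma}

\begin{proof}
We first record an inequality. Let $S$ be a sum of $n$ variables with values in $[0,1]$ and mean $\rho$. Suppose that each is independent of each of the others, apart from fewer than $D$ of them. The sum of the products over the independent ordered pairs is at least $S(S-D)_+$, so
\begin{equation}\label{second}
\E(S-D)_+\le n^2\rho^2 .
\end{equation}

Fix $j>m$, put $i=j-m$, and let $z$ range over the sites of time $0$. For an $(i-1)$-source $o$ in the $i$-box $Q$, put $\tilde\zeta^a(o)=\zeta^a_i(o)\min\{1,T_i/\Xi_i(Q)\}$. Then
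\begin{equation}\label{norm}
\frac1{rw_{i-1}}\sum_{o\in Q}\big(\tilde\zeta^+(o)+\tilde\zeta^-(o)\big)=T_i\,\xi_i(Q).
\end{equation}
Let $U^a(z)$ be the sum of $\tilde\zeta^a(o)/(rw_{i-1})$ over the $(i-1)$-sources with
$$0\le t(o)\le w_j-3w_{i-1},\qquad|y(o-z)-a(t(o)+w_{i-1}/2)|\le w_{i-1}/100 .$$
A path $\pi$ crossing the thin tube of $z$ contains an $a$-connector of each of these sources. Each edge is used for at most $rw_{i-1}$ of them, so $R_i(\pi)\ge U^a(z)$. Applying Lemma~\ref{convert} $m$ times,
\begin{equation}\label{UV}
C_1^mG_j^a(z)\ge U^a(z)-V^a(z),\qquad V^a(z)=\sum_{e=1}^m\frac{C_1^e}{rw_{i+e-1}}\sum_o\zeta_{i+e}(o).
\end{equation}
The inner sum is over the $(i+e-1)$-sources whose zone meets the tube. Therefore
\begin{equation}\label{three}
C_1^m\min\{T_j,G_j^a\}\ge U^a-\min\{U^a,V^a\}-(U^a-T_j)_+ .
\end{equation}

The laws of these variables are periodic in $z$, with the period of the $j$-boxes. We take expectations and average over one period, and denote this operation by $\bar\E$. By periodicity, we may instead sum over all $z$ and over the boxes of one period.

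\emph{First term.} Each source of the allowed time range contributes to $U^a(z)$ for a number of sites $z$ comparable to $w_{i-1}/w_j=M^{-m-1}$ times the number of sites in a period. A period contains at least $M^{2m}/2$ $i$-boxes inside this range. By \eqref{norm},
$$\bar\E(U^++U^-)\ge cM^{m-1}T_i\rho_i .$$

\emph{Second term.} Write $V^a=\sum_QV_Q$, where $V_Q$ collects the sources of one $l$-box $Q$, with $l=i+e$. Then $\min\{U^a,V^a\}\le\sum_Q\min\{U^a,V_Q\}$. The sum of $V_Q(z)$ over $z$, divided by the number of sites in a period, is at most
$$CC_1^e\,(w_{l-1}/w_j)\,\Xi_l(Q).$$
The tubes for which $V_Q$ can be nonzero lie in a strip of width $Cw_l$ and duration $w_j$. Let $S_Q$ be the sum of $\xi_i$ over the $i$-boxes meeting this strip. The sum of $U^a(z)$ over these tubes, normalized in the same way, is at most
$$C\,(w_{i-1}/w_j)\,T_iS_Q .$$
The direction of the strip is bounded away from both axes. So each of its $i$-boxes shares letters with at most $D=CM^e$ of them, and \eqref{second} applies to $S_Q$. Since $M^ew_{i-1}=w_{l-1}$ and $T_i\le T_l$, the smaller of the last two displays is at most
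$$CC_1^e\,(w_{l-1}/w_j)\,T_l\,\xi_l(Q)+CT_i(S_Q-D)_+ .$$
There are at most $2M^{2(m-e)}$ relevant $l$-boxes per period, and $T_l=M^{4e/5}T_i$. Hence
$$\bar\E\min\{U^a,V^a\}\le CM^{m-1}T_i\sum_{e=1}^m(C_1M^{-1/5})^e\rho_{i+e}+C_{M,m}T_i\rho_i^2 .$$

\emph{Third term.} The variable $U^a(z)/T_i$ is at most the sum of $\xi_i$ over the $i$-boxes along one tube. For this sum we may take $D=C\le T_j/T_i$ in \eqref{second}. So $\bar\E(U^a-T_j)_+\le C_{M,m}T_i\rho_i^2$.

Dividing \eqref{three} by $C_1^mT_j$ gives
$$g_j^++g_j^-\ge\frac1M\left(\frac{M^{1/5}}{C_1}\right)^m\left(c\rho_i-C\sum_{e=1}^m(C_1M^{-1/5})^e\rho_{i+e}\right)-C_{M,m}\rho_i^2 .$$
Sum over $1\le i\le J-m$. By \eqref{rho} and $\theta\ge W^{-1/50}$, we have $\sum_{i>J-m}\rho_i=o(1)$. For large $M$, the total is therefore at least
$$\frac c{2M}\left(\frac{M^{1/5}}{C_1}\right)^m\eta-C_{M,m}\eta^2 .$$
Choose $m$ large, and then $\eta_0$ small.
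\end{proof}

\subsection{The speed limit}

In this subsection $a=+1$. For $a=-1$, replace $y$ by $-y$. Let
$$\tau_j=Aw_j,\qquad\kappa_j=\tau_j/T_j,$$
so that $\kappa_j=M^{1/5}\kappa_{j-1}$. For a path $\pi$ from $z$ to $z'$, let
$$D_\beta(\pi)=y(z'-z)-\beta\,t(z'-z).$$
A \emph{$j$-window} is the set of vertices having a given time in $w_j\Z$ and $y$ in a given interval of length $\tau_j$. For such a window $B$, let $H^+(B)$ be the supremum of $D_\beta(\pi)-\kappa_jR_j(\pi)$ over the $j$-admissible paths starting in $B$. Define $H^-(B)$ in the same way with the paths ending in $B$. Both are nonnegative.

We call $\beta$ a \emph{speed limit of level $j$} if
$$\E\exp(H^\pm(B)/\tau_j)\le3\qquad\text{for all $j$-windows }B .$$
Any larger number is then a speed limit too. If $\sigma\le A$, then $1+\sigma$ is a speed limit of level $0$. Indeed, a full block then contributes at most $0$, and a partial block at most $\sigma w_0$.

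\begin{lemma}\label{speed}
There exist constants $C_2,c_2>0$, independent of $m$ and $A$, such that the following holds for large $M$. Let $\bar\rho_j=\rho_j+1/w_j$, and assume that
$$\theta\le1,\qquad A\le c\epsilon,\qquad\bar\rho_j\le c/M,\qquad\sigma+|\beta-1|\le A/M .$$
If $\beta$ is a speed limit of level $j-1$ and $0\le g\le g_j^+$, then $\beta+C_2A\bar\rho_j-c_2Ag$ is a speed limit of level $j$.
\end{lemma}

\begin{proof}
Put $w=w_j$ and $\tau=\tau_{j-1}$. ``Block'' means $j$-block, and all paths are $j$-admissible. We treat paths starting in a window. For paths ending in a window, the blocks are taken in the reverse order and nothing else changes. We use three remarks.

(a) If $H,R\ge0$ and $D-\kappa R\le H$, then $D-2\kappa R\le2H-|D|$.

(b) Within one block, $D_\beta\le\tau$, and hence $D_\beta\le2\tau-|D_\beta|$. For $\tau'\ge\tau$, partition the time slice at the end of the block into intervals of length comparable to $\tau'$. The sum of $e^{-|D_\beta|/\tau'}$ over the intervals where the path may end is at most $C$.

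(c) In each full block, both original coordinates increase by at least $cw$. The regret of an edge only involves letters within $Cw$ of its coordinates. So there is a constant $N_0$ such that quantities attached to parts of a path separated by $N_0$ blocks involve disjoint sets of letters.

\medskip
\emph{Step 1: changing the level of the regret.} Let $\kappa'=2C_1\kappa_{j-1}$ and $\beta_1=\beta+C_2A\bar\rho_j$. Let $B$ be a $(j-1)$-window with time in $w\Z$. Let $\hat H^\pm(B)$ be the suprema of $D_{\beta_1}-\kappa'R_j$ over the paths starting or ending in $B$. We show that
\begin{equation}\label{step1}
\E\exp(\hat H^\pm(B)/2\tau)\le10 .
\end{equation}

For a path across one block, starting in a window $B'$, put
$$f=e^{(D_\beta-\kappa'R_j)/2\tau},\qquad\alpha=e^{(D_\beta-2\kappa_{j-1}R_{j-1})/2\tau},\qquad\chi=e^{1-|D_\beta|/2\tau}.$$
If the path is not $(j-1)$-admissible, we set $\alpha=0$ instead. By (b), $f\le\chi$ and $\alpha\le\chi$. We claim that
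\begin{equation}\label{cut}
f\le\alpha+\psi(B')\chi,\qquad\E\,\psi(B')\le CM\bar\rho_j,
\end{equation}
where $\psi(B')$ only involves letters within $Cw$ of $B'$.

Let $\Xi$ be the sum of $\Xi_j(Q)$ over the boxes within distance $Cw$ of $B'$. If the path is $(j-1)$-admissible, Lemma~\ref{convert} gives $\alpha\ge fe^{-C_1\Xi/T_{j-1}}$. So $f-\alpha\le\chi\min\{1,C_1\Xi/T_{j-1}\}$.

If it is not, then a subpath of diameter at most $2w_{j-1}$ has deficit at least $w_{j-1}^{9/10}$, by \eqref{wall}. When the $Cw$-neighborhood of $B'$ is regular, \eqref{apriori} then gives $R_j\ge cw_{j-1}^{9/10}$. Since $\theta\le1$, we get $f\le\chi e^{-R_j/T_{j-1}}\le\chi/w$.

Thus \eqref{cut} holds with $\psi$ equal to $\min\{1,C_1\Xi/T_{j-1}\}+1/w$ plus the indicator that this neighborhood is not regular.

For a path made of $n'$ full blocks, iterating \eqref{cut} gives
\begin{equation}\label{expand}
\prod_{l=1}^{n'}f_l\le\prod_{l=1}^{n'}\alpha_l+\sum_{h=1}^{n'}\Big(\prod_{l<h}\alpha_l\Big)\psi_h\chi_h\prod_{l>h}f_l .
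\end{equation}
Passing from $\beta$ to $\beta_1$ multiplies each block by $\omega=\exp(-C_2M\bar\rho_j/2)$. Let $\hat H_n(B)$ be the supremum defining $\hat H^+(B)$, restricted to paths made of at most $n$ full blocks. Let $\phi_n=\sup_B\E\exp(\hat H_n(B)/2\tau)$, which is finite.

By (a) and the hypothesis, the first term of \eqref{expand} is at most $e^{H^+(B)/\tau}$, where $H^+$ is the variable of level $j-1$. Its mean is at most $3$.

In the $h$-th term of the sum, bound by $\chi$ the factors of the $N_0$ blocks before $h$, or of all earlier blocks if there are fewer, and those of the $N_0$ blocks after $h$. A path which stops too early is first continued along the direction $y=t$, where $\chi\ge1$. Now fix the windows which the path visits at the ends of these blocks. Three random factors remain:
\begin{itemize}
\item the supremum of $\prod\alpha_l$ over the paths from $B$ to the first of these windows, $B_1$;
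\item the variable $\psi$ of block $h$;
\item $\exp(\hat H_n(B_2)/2\tau)$, where $B_2$ is the last of these windows.
\end{itemize}
By (c), they are independent. By (a), the first is at most $e^{H^+(B)/\tau}\sup e^{-|D_\beta|/2\tau}$, so its mean has a bounded sum over $B_1$. By (b), the sum of the factors $\chi$ over the other windows is bounded. Consequently
$$\phi_n\le3+CM\bar\rho_j\,\phi_n\sum_{h\ge1}\omega^{h-1}\le3+C\Big(M\bar\rho_j+\frac1{C_2}\Big)\phi_n .$$
For $C_2$ large, this gives $\phi_n\le6$. A last partial block contributes a factor at most $e^{1/2}$, and \eqref{step1} follows.

\medskip
\emph{Step 2: using the obstacles.} Now $B$ is a $j$-window, of length $\tau_j=M\tau$, and $\hat H^\pm(B)$ is defined as before. Since $B$ is a union of $M$ smaller windows, \eqref{step1} and Jensen's inequality give
\begin{equation}\label{jensen}
\E\exp(8\hat H^\pm(B)/\tau_j)\le(10M)^{16/M}\le2 .
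\end{equation}
Let $S=D_{\beta_1}-\kappa_jR_j$. For large $M$ we have $\kappa_j\ge4\kappa'$. By (a), a path starting or ending in $B$ satisfies
\begin{equation}\label{slack}
S\le2\hat H^\pm(B)-|D_{\beta_1}|-\kappa_jR_j/2 .
\end{equation}
This proves the lemma for $g=0$.

For $g>0$, let $n=\lceil C_3/g\rceil$, where $C_3\ge N_0$ is a large constant. Let $B'$ be a window $n$ blocks after $B$. Let $\Lambda(B,B')$ be the supremum of $e^{S/\tau_j}$ over the paths from $B$ to $B'$.

For such a path $\pi$, let $\Theta$ be the maximum of $|D_{\beta_1}|$ over its initial parts. Thus $\Theta\ge|D_{\beta_1}(\pi)|$. Split $\pi$ where this maximum is attained, and apply \eqref{slack} to both parts:
$$S(\pi)\le2\hat H^+(B)+2\hat H^-(B')-\Theta-\kappa_jR_j(\pi)/2 .$$
Let $z_1,\dots,z_n$ be the $j$-sources at the beginnings of the $n$ blocks which are nearest to the line of speed $\beta_1$ through the center of $B$. They are not random. If $\Theta\le\epsilon w/2$, then $\pi$ crosses the thin tube of each $z_l$, because $A\le c\epsilon$. In that case $R_j(\pi)\ge\sum_lG_j^+(z_l)$. In both cases,
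$$e^{S(\pi)/\tau_j}\le e^{-|D_{\beta_1}(\pi)|/2\tau_j}\;e^{2(\hat H^+(B)+\hat H^-(B'))/\tau_j}\left(e^{-\epsilon/4A}+e^{-\sum_lG_j^+(z_l)/2T_j}\right).$$
Keeping one term out of $N_0+1$ makes the $G_j^+(z_l)$ independent, and $\E e^{-G_j^+/T_j}\le1-g/2$. By the Cauchy--Schwarz inequality and \eqref{jensen},
\begin{equation}\label{unit}
\sum_{B'}\E\,\Lambda(B,B')\le C\left(e^{-\epsilon/4A}+e^{-cC_3}\right).
\end{equation}
The right-hand side is as small as we wish.

Finally, let $\beta'=\beta_1-A/(10n)$. On a path of duration at most $2nw$, passing from $\beta_1$ to $\beta'$ adds at most $\tau_j/5$. Let $\phi$ be the supremum over $B$ of $\E\exp(H^+(B)/\tau_j)$, for the level $j$ and the speed $\beta'$. We first restrict the duration of the paths, so that $\phi$ is finite.

Paths of duration at most $(n+N_0)w$ contribute at most $2e^{1/5}$, by \eqref{jensen} and \eqref{slack}. A longer path consists of $n$ blocks, then $N_0$ blocks which we bound by (b), and then a remainder. By (c), the supremum over the remainder is independent of $\Lambda(B,B')$. So \eqref{unit} gives
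$$\phi\le2e^{1/5}+\phi/10,$$
whence $\phi\le3$. By monotone convergence, the restriction on the duration can be removed. Since $A/(10n)\ge Ag/(20C_3)$, the lemma follows.
\end{proof}

\subsection{The random change}

This is the only part of the argument which uses \eqref{gap}, and with it the fact that $X$ and $Y$ have the same law.

\begin{lemma}\label{change}
There exists $c_3>0$ such that, for small $\Delta$,
$$\sum_{j=1}^{J_*}\PP(\Xi_j(Q)>0)\ge c_3 .$$
\end{lemma}

\begin{proof}
Suppose not. With $c_3$ small enough, each source considered in Lemma~\ref{steer} is then good with probability at least $3/4$. Let $K$ and then $N$ be large integers, independent of $\Delta$.

Take $0$-sources $o_1,\dots,o_N$, each obtained from the previous one by the translation $(C'w_1,0)$ in the original coordinates, where $C'$ is a large integer constant. Since $Nw_1/r=o(w_{J_*})$, we can place all of them as in Lemma~\ref{steer}. The connectors $\pi_h=\pi^-(o_h)$ then involve disjoint sets of letters of $X$.

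By \eqref{tube}, there is a nonrandom interval of at least $cw_0$ positions of $Y$ which every $\pi_h$ crosses before reaching $z(o_h)$. Divide it into $n\ge cw_0/K$ consecutive \emph{cells} of $K$ letters, discarding a remainder. The path $\pi_h$ aligns the $l$-th cell with a segment of $X$ of some length $\ell_l$. We define:
\begin{itemize}
\item $L_l$, the optimal score of this segment and this cell;
\item $u_{h,l}$, the word formed by the $K$ letters of $X$ starting where the segment starts;
\item $E_l$, the sum of $s(X_i,X_i)$ over the first $\min\{\ell_l,K\}$ letters of the segment.
\end{itemize}
For each $h$, the ends of the segments lie in a fixed interval of length $CnK$. So they can be placed in at most $(CK)^{n+1}$ ways.

\medskip
\emph{Many cells can be improved.} For fixed ends, \eqref{gap} shows that
$$\sum_l\big(2L_l-E_l-\lambda(\ell_l,K)\big)$$
has mean at most $-c_0nK$. It has bounded differences in $CnK$ letters. For large $K$, a union bound shows that with probability $1-o(1)$ it is at most $-c_0nK/2$ for all choices of the ends.

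If $o_h$ is good, then $\pi_h$ has zero regret with respect to some $1$-source. By regularity, $\sum_lL_l\ge\sum_l\lambda(\ell_l,K)-o(nK)$ with probability $1-o(1)$. Together, these bounds give $\sum_l(E_l-L_l)\ge c_0nK/3$.

Since $E_l\le CK$, there is a constant $c_1>0$, independent of $K$, such that at least $2c_1n$ cells satisfy
$$E_l-L_l\ge c_1K .$$
We call the pair $(h,l)$ \emph{improvable} if this inequality holds. The expected proportion of pairs $(h,l)$ which are improvable with $o_h$ good is at least $3c_1/2-o(1)$.

\medskip
\emph{The improving words are rare.} Let $P$ be the law of an iid word of length $K$. Let $\Phi_l(u)$ be the value of $L(0,z^*)$ when the $l$-th cell of $Y$ is replaced by the word $u$. Let $\bar\Phi_l$ be its mean under $P$, the other letters being fixed, and put
$$V_l=\{u:\ \Phi_l(u)\ge\bar\Phi_l+c_1K/2\}.$$
By bounded differences, $P(V_l)\le e^{-c_4K}$ for some constant $c_4>0$. Likewise, $L(0,z^*)\ge\bar\Phi_l-c_1K/2$ except with probability $e^{-c_4K}$.

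If $o_h$ is good, then by Lemma~\ref{steer} the relevant part of $\pi_h$ lies on a geodesic from $0$ to $z^*$. Keep this geodesic outside the $l$-th cell, and match identical letters inside it. This gives
$$\Phi_l(u_{h,l})\ge L(0,z^*)+E_l-L_l .$$
Therefore the expected proportion of pairs which are improvable and have $u_{h,l}\in V_l$ is at least
\begin{equation}\label{lower}
3c_1/2-e^{-c_4K}-o(1).
\end{equation}

\medskip
\emph{They cannot be that rare.} Define
$$\nu_l(u)=\PP\big((1,l)\text{ is improvable and }u_{1,l}=u\mid Y\big),\qquad V'_l=\{u:\ \nu_l(u)\ge e^{c_4K/2}P(u)\}.$$
The set $V'_l$ depends only on $Y$, and $P(V_l')\le e^{-c_4K/2}$.

Suppose that $c_1n/2$ cells are improvable for $h=1$ and have $u_{1,l}\in V'_l$. Their segments have length at least $cK$. So we can select $cn$ of these cells whose words $u_{1,l}$ occupy disjoint positions of $X$. Given $Y$, a union bound over the ends and over the selected cells shows that this has probability at most
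$$(CK)^{n+1}\,2^n\,e^{-cKn}=o(1).$$
Hence $\frac1n\sum_l\E\,\nu_l(V'_l)\le c_1/2+o(1)$.

Moreover, $\nu_l(V_l\setminus V'_l)\le e^{c_4K/2}P(V_l)\le e^{-c_4K/2}$. Given $Y$, the data attached to $o_1,\dots,o_N$ are iid. So the empirical counterpart of $\nu_l$ differs from $\nu_l$ by at most $C_K/\sqrt N$ in expected total variation. The proportion in \eqref{lower} is thus at most
$$c_1/2+e^{-c_4K/2}+C_K/\sqrt N+o(1).$$
For large $K$, and then large $N$, this contradicts \eqref{lower}.
\end{proof}

\subsection{Overview}\label{overview}

We can now finish the proof of Theorem~\ref{step}. The parameters are chosen in the following order.
\begin{enumerate}
\item The integer $M$ is large enough for Section 4 and for Lemmas~\ref{thin} and \ref{speed}.
\item With $K_1=(2C_2+2)/c_2$, the integer $m$ and the number $\eta_0$ are given by Lemma~\ref{thin} for $K_0=2K_1$. This fixes $\epsilon$.
\item The number $A$ is small compared with $\epsilon$, as required by Lemma~\ref{speed}.
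\item The number $\eta<\min\{\eta_0,c_3\}$ is so small that $2\eta\le c/M$, with $c$ as in Lemma~\ref{speed}, and that $(2+2C_2+c_2K_1)\eta\le1/M$.
\item We set $\sigma=A\eta$, and finally take $\Delta$ small.
\end{enumerate}

First take $\theta=W^{-1/50}$. A nonzero value of $\Xi_j(Q)$ is at least $1/(2w_j^2)$. For $j\le J_*$, this exceeds $T_j$, because $w_j\le W^{1/200}$. Hence $\rho_j=\PP(\Xi_j(Q)>0)$ for these $j$, and Lemma~\ref{change} gives $\sum_{j=1}^J\rho_j>\eta$.

This sum is continuous in $\theta$. By \eqref{rho}, it is $o(1)$ at $\theta=1$. We may therefore fix $\theta\in[W^{-1/50},1]$ such that
$$\sum_{j=1}^J\rho_j=\eta .$$
By Lemma~\ref{thin}, $\sum_jg_j^a\ge K_1\eta$ for one of the two signs, say $a=+1$. Choose numbers $0\le g_j\le g_j^+$ with sum $K_1\eta$, and define
$$\beta_0=1+\sigma,\qquad\beta_j=\beta_{j-1}+C_2A\bar\rho_j-c_2Ag_j .$$
Since $\sum_j\bar\rho_j\le2\eta$, the choice of $\eta$ ensures that $\sigma+|\beta_j-1|\le A/M$ for all $j$. By Lemma~\ref{speed} and induction, $\beta_J$ is a speed limit of level $J$. Moreover,
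$$\beta_J\le1+A\eta+2C_2A\eta-c_2K_1A\eta=1-A\eta .$$

Now take $N=\lceil4/\eta\rceil$ and a geodesic $\pi$ as in Lemma~\ref{first}(ii). With probability $1-o(1)$, it is $J$-admissible and
$$\kappa_JR_J(\pi)\le C_N\,w_J^{19/20}\,W^{1/50}=o(w_J).$$
On the other hand, $D_{\beta_J}(\pi)\ge A\eta Nw_J-2/r$. So, for a $J$-window $B$ containing $0$, we have $H^+(B)\ge2\tau_J$ with probability $1-o(1)$. This contradicts $\E\exp(H^+(B)/\tau_J)\le3$.

The assumption made at the beginning of Section 4 is therefore impossible for small $\Delta$. This proves Theorem~\ref{step}, and with it Theorems~\ref{main} and \ref{modulus}.\hfill$\square$

\end{document}
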